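\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\Izh}{\operatorname{dim}_{\mathrm{Izh}}}
\newcommand{\lndeg}{\operatorname{lndeg}}
\newcommand{\iso}{\mathfrak{i}_0}
\newcommand{\an}{\mathrm{an}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the extended Karpenko-Merkurjev theorems]{A short proof of the extended Karpenko and Karpenko-Merkurjev theorems for quasilinear quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

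\begin{abstract}
Let $p$ and $q$ be anisotropic quasilinear quadratic forms over a field $F$ of characteristic $2$. A theorem of Scully constrains the isotropy index of $q$ over $F(p)$ in terms of $\dim q$, the Izhboldin dimension of $p$ and an invariant $\Delta(p)$. We give a short and self-contained proof of this theorem in its full strength. The product rule for derivatives reduces it to a statement about small products of subspaces of a field, which we prove by linear algebra using ideas from additive combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in the algebraic theory of quadratic forms is how isotropic a form can become over the function field of a quadric. Let $p$ and $q$ be anisotropic quadratic forms of dimension $\geq 2$ over a field $F$, and define $s$ by $2^s<\dim p\leq 2^{s+1}$. Write $F(p)$ for the function field of the affine quadric $p=0$ and $\iso$ for the isotropy index, and put
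\[ k:=\dim q-2\iso(q_{F(p)}). \]
By the separation theorem of Hoffmann \cite{H95} and Hoffmann-Laghribi \cite{HL}, isotropy of $q_{F(p)}$ forces $\dim q>2^s$. Scully conjectured in \cite{S-conj} that it forces $\dim q$ to lie within $k$ of a positive multiple of $2^{s+1}$.

For quasilinear forms in characteristic $2$, he obtained partial results in \cite{S-ql} and then proved much more than the conjecture in \cite{S}. The main theorem of \cite{S}, which is Theorem \ref{main} below, involves the Izhboldin dimension $\Izh p=\dim p-\iso(p_{F(p)})$ and a finer invariant $\Delta(p)$. Discarding the latter leaves the following statement.

\begin{theorem}[{\cite[Thm. 1.2]{S}}]\label{intro}
Let $p$ and $q$ be as above and quasilinear, with $\operatorname{char}F=2$. Assume that $q_{F(p)}$ is isotropic and that $k<\Izh p$. For $r\geq0$, let $y_r2^r$ be the largest multiple of $2^r$ less than $\Izh p$.
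\begin{enumerate}
\item The integer $\dim q$ lies within $k$ of a positive multiple of $2^{s+1}$.
\item If $p$ is not a quasi-Pfister neighbour, then we are in one of three cases:
\begin{itemize}
\item[(i)] $\dim q$ lies within $k$ of a positive multiple of $2^{s+2}$.
\item[(ii)] $\Izh p=2^s$ and $\dim q=a2^{s+2}\pm\epsilon$, for integers $a\geq0$, $0\leq r\leq s-2$, $1\leq x\leq2^{s-2-r}$ and $\epsilon>0$ satisfying
\[ k\geq2^s-2^r,\qquad (x-1)2^{r+1}+2^{s+1}-k\leq\epsilon\leq x2^{r+1}+k. \]
\item[(iii)] $\Izh p>2^s$ and $\dim q=a2^{s+2}+\epsilon$, for integers $a\geq0$, $0\leq r\leq s-1$, $1\leq x<2^{s+1-r}-y_r$ and $\epsilon>0$ satisfying
\[ k\geq y_r2^r,\qquad (x+y_r)2^{r+1}-k\leq\epsilon\leq x2^{r+1}+k. \]
\end{itemize}
\end{enumerate}
\end{theorem}

It is shown in \cite[Cor. 1.4 and \S5]{S} that this is optimal, and that it contains the quasilinear analogues of the theorems of Karpenko \cite{K} and Karpenko-Merkurjev \cite{KM}.

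The purpose of this article is to give a simpler proof of Theorem \ref{main}, and hence of Theorem \ref{intro}. The proof in \cite{S}, which is the only other one we know, has two stages. An earlier theorem of Scully places a certain tensor product inside the anisotropic part of $q_{F(p)}$. This product is then analysed by a long induction, which is interleaved with the main theorem itself, passes repeatedly to further function fields, and uses the Witt theory of symmetric bilinear forms.

We keep the two stages but replace both arguments. The first stage becomes one application of the product rule (Lemma \ref{extension}). The second becomes a theorem on subspaces $S,T$ of a field with $\dim ST<\dim S+\dim T$ (Theorem \ref{product}), proved in that field without any scalar extension. The key point is that all squares are scalars, so the spaces $B\cap xB$ and $B+xB$ are stable under multiplication by $x$. A single Kemperman transform therefore forces a \emph{prescribed} element into a stabilizer (Lemma \ref{transform}), and this quickly traps a whole subspace in a small subfield (Lemma \ref{small}). Beyond the definitions, we use only linear algebra and elementary field theory.

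Several of our tools are borrowed. The Kemperman transform was linearized by Eliahou and Lecouvey \cite{EL}, and Lemma \ref{transform} is their linear form of Olson's theorem with the prescribed element added. The language of trios comes from the proof of Kemperman's structure theorem by Boothby, DeVos and Montejano \cite{BDM}, and Lemma \ref{hyperplane} is a linear version of a lemma in their \S5. The duality we use appears in the work of Bachoc, Serra and Z\'emor \cite{BSZ}; it takes over the role of the complementary bilinear forms of \cite[\S4.1]{S}. The inequality \eqref{kneser} is a case of Kneser's theorem for field extensions, due to Hou, Leung and Xiang \cite{HLX} for separable extensions and to \cite{BSZ} in general. We do not assume it, since our argument yields it in a few lines. Further attributions are made where they arise.

\section{Preliminaries on Quasilinear Quadratic Forms}

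This section translates quasilinear forms into subspaces and describes their behaviour over function fields of quadrics. The dictionary is standard (see \cite{H04}). Throughout, $F$ is an arbitrary field of characteristic $2$.

\subsection{Basic Notions}
A \emph{space} in $F$ is a finite-dimensional $F^2$-subspace $A\subseteq F$, and $|A|$ denotes its dimension over $F^2$. When we work in another field $K$, dimensions are taken over $K^2$. The product $AB$ of two spaces is the span of the elements $ab$ with $a\in A$ and $b\in B$.

By a \emph{subfield} we always mean a space which is a subfield of $F$. Since $x^{-1}=x^{-2}x$, any space containing $1$ and closed under multiplication is a subfield. If $H$ is a subfield and $x\notin H$, then $H(x)=H\oplus xH$, so the dimension of a subfield is a power of $2$. An \emph{$H$-space} is a space $A$ with $HA=A$. Its dimension is divisible by $|H|$.

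A non-zero space $A$ determines two subfields: the \emph{stabilizer} $G(A):=\{x\in F\mid xA\subseteq A\}$, and the \emph{norm field} $N(A)$, generated over $F^2$ by the ratios of non-zero elements of $A$. Neither changes when $A$ is multiplied by an element of $F^\times$. If $1\in A$, then $G(A)\subseteq A\subseteq N(A)=F^2(A)$.

A \emph{quasilinear quadratic form} $\phi=\form{a_1,\dots,a_m}$ is a form $\sum a_iX_i^2$. Its value set $D(\phi)$ is the space spanned by the $a_i$, and its anisotropic part satisfies
\[ \dim\phi_{\an}=\dim\phi-\iso(\phi)=|D(\phi)|. \]
Moreover, $D(\phi\otimes\psi)=D(\phi)D(\psi)$. The value sets of the anisotropic \emph{$r$-fold quasi-Pfister forms} $\form{1,b_1}\otimes\cdots\otimes\form{1,b_r}$ are exactly the subfields of dimension $2^r$.

Let $\phi$ be anisotropic with $2^s<\dim\phi\leq2^{s+1}$, where $s\geq 0$. We put $\lndeg(\phi):=\log_2|N(D(\phi))|$, which is at least $s+1$. The form $\phi$ is a \emph{quasi-Pfister neighbour} if it is similar to a subform of an anisotropic quasi-Pfister form of dimension $<2\dim\phi$, or equivalently if $\lndeg(\phi)=s+1$. Finally, $\phi_1:=(\phi_{F(\phi)})_{\an}$, so that $\Izh\phi=\dim\phi_1$.

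\subsection{Subfields and Duality}
We need two elementary facts.

\begin{lemma}\label{three}
Let $S$ be a space containing $1$ and let $H$ be a subfield. If $HS$ does not contain $N(S)$, then $|HS|\geq3|H|$.
\end{lemma}
\begin{proof}
Otherwise $HS=H+xH$ for some $x$. This is a subfield containing $S$, and so it contains $N(S)$.
\end{proof}

For the second, let $N$ be a subfield and $\lambda\colon N\to F^2$ a non-zero linear form. The pairing $(a,b)\mapsto\lambda(ab)$ on $N$ is non-degenerate. For a space $A\subseteq N$, its orthogonal complement therefore satisfies $|A^\perp|=|N|-|A|$ and $A^{\perp\perp}=A$. If $0\neq A\neq N$, then $G(A)=G(A^\perp)$, because both lie in $N$ and $\lambda((xa)b)=\lambda(a(xb))$. If $A,B\subseteq N$ and $AB\neq N$, we may choose $\lambda$ to vanish on $AB$. Hence
\begin{equation}\label{dual}
A,B\subseteq N\ \text{ and }\ AB\neq N\quad\Longrightarrow\quad|A|+|B|\leq|N|.
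\end{equation}

\subsection{Scalar Extension and Isotropy}\label{scalar}
Let $\phi=\form{1,a_1,\dots,a_m}$ be anisotropic, with $m\geq1$. Put
\[ t_i:=X_i^2,\qquad \xi:=\sum_{i=1}^m a_it_i,\qquad E:=F^2(t_1,\dots,t_m). \]
Then $F(\phi)=F(X_1,\dots,X_m)(\sqrt\xi)$ and $F(\phi)^2=E(\xi)$, with $\xi^2\in E$.

For a space $V$ in $F$, let $EV$ be its $E$-span in $F(t_1,\dots,t_m)$. Clearing denominators and comparing coefficients shows that $F^2$-independent elements of $F$ remain $E$-independent. Thus $\dim_EEV=|V|$ and $EV\cap F=V$. The derivation $\partial_i=\partial/\partial t_i$ of $F(t_1,\dots,t_m)$ kills $F$ and preserves $E$, so it preserves $EV$. As $\partial_i\xi=a_i$, it follows that
\begin{equation}\label{xi}
\xi\in EV\quad\Longleftrightarrow\quad a_1,\dots,a_m\in V.
\end{equation}
In particular, $[E(\xi):E]=2$. Now set
\[ V':=EV+\xi EV,\qquad V^\circ:=EV\cap\xi EV. \]
Both are stable under $\xi$, so they are spaces in $F(\phi)$. The first is the $F(\phi)^2$-span of $V$. Hence $(VW)'=V'W'$ and $N(V)'=N(V')$, and $D(\psi)'=D(\psi_{F(\phi)})$ for every quasilinear form $\psi$ over $F$.

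\begin{lemma}\label{extension}
Let $V$ be a space and $M$ a subfield in $F$. Then:
\begin{enumerate}
\item $|V'|+|V^\circ|=|V|$;
\item $D(\phi)'\,V^\circ\subseteq V'$;
\item $M'$ is a subfield, of dimension $|M|/2$ if $D(\phi)\subseteq M$ and of dimension $|M|$ otherwise. In particular, $\lndeg(\phi_1)=\lndeg(\phi)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $E$-dimensions of $V'$ and $V^\circ$ add up to $2|V|$.

(2) If $u\in V^\circ$, then $u$ and $\xi u$ lie in $EV$. Hence $u\in V'$, and
\[ a_iu=\partial_i(\xi u)-\xi\,\partial_iu\in EV+\xi EV=V'\qquad(1\leq i\leq m). \]

(3) The field $EM$ has degree $|M|$ over $E$, and $M'=(EM)(\xi)$. Now apply \eqref{xi}.
\end{proof}

\begin{remark}
Parts (1) and (2) reprove the earlier theorem of Scully quoted in \cite[Thm. 4.7]{S}, whose prototype is the main result of \cite{S-hoff}. The computation in (2) is a form of a classical observation (cf. \cite{Fl}): in a linear space of matrices, every member maps the kernel of a generic member into its image.
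\end{remark}

We also recover a known bound.

\begin{corollary}\label{izh}
If $\dim\phi>2^s$, then $\Izh\phi\geq2^s$.
\end{corollary}
\begin{proof}
Put $S:=D(\phi)'$. Lemma \ref{extension} with $V=D(\phi)$ gives $V^\circ\subseteq G(S)$, and so $\dim\phi\leq|S|+|G(S)|$. If $|S|<2^s$, then $|G(S)|$ divides both $|S|$ and $2^s$, and we get $\dim\phi\leq2^s$.
\end{proof}

\section{Tight Subfields and the Invariant $\Delta$}

We now recall the invariants $\Delta$ and $c$ from \cite[\S3.3]{S} and prove the two estimates for $c$ that we need.

\begin{definition}
A subfield $H$ is \emph{tight} for a non-zero space $S$ if $|HS|<|S|+|H|$.
\end{definition}

Since $|HS|$ is a multiple of $|H|$ and is at least $|S|$, we have:
\begin{equation}\label{tight}
\text{if $H$ is tight for $S$, then $|HS|-|H|$ is the largest multiple of $|H|$ less than $|S|$.}
\end{equation}

\begin{definition}
Let $\phi$ be an anisotropic quasilinear form of dimension $\geq2$. The set $\Delta(\phi)$ consists of the integers $0\leq r<\lndeg(\phi)$ such that $\dim(\pi\otimes\phi_1)_{\an}<\dim\phi_1+2^r$ for some anisotropic $r$-fold quasi-Pfister form $\pi$ over $F(\phi)$. The last condition says that some subfield of dimension $2^r$ in $F(\phi)$ is tight for $D(\phi_1)$. In particular, $0\in\Delta(\phi)$.

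If $\lndeg(\phi)\geq3$, let $m$ be the largest element of $\Delta(\phi)$ with $m\leq\lndeg(\phi)-3$. Then $c(\phi)$ is the largest multiple of $2^m$ less than $\Izh\phi$.
\end{definition}

The conventional values given to $c(\phi)$ in \cite{S} when $\lndeg(\phi)\leq2$ will play no role. Multiplying $\phi$ by a non-zero scalar changes none of these invariants.

\begin{lemma}\label{cbound}
Let $\phi$ be anisotropic, and suppose that $S:=D(\phi)$ contains $1$. Assume that $2^n<\dim\phi\leq2^{n+1}$ with $n\geq1$, and that $\lndeg(\phi)\geq n+2$. Then:
\begin{enumerate}
\item $c(\phi)\geq2^{n-1}+2^{n-2}$;
\item every subfield $M\subsetneq N(S)$ which is tight for $S$ satisfies $|MS|\geq2|M|+c(\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N:=N(S)$, let $m$ be as in the definition of $c(\phi)$, and use the notation of \S\ref{scalar}. Then $S'=D(\phi_1)$, and $N'=N(S')$ has dimension $2^{\lndeg(\phi)-1}\geq2^{n+1}$.

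(1) Let $H$ be a subfield of dimension $2^m$ which is tight for $S'$. As $|N'|\geq4|H|$, Lemma \ref{three} gives $|HS'|\geq3|H|$. Thus $c(\phi)=|HS'|-|H|\geq2^{m+1}$, which suffices if $m\geq n-1$. If $m\leq n-2$, then Corollary \ref{izh} gives $c(\phi)\geq|S'|-2^m\geq2^n-2^{n-2}$.

(2) Since $S\not\subseteq M$, we have $|M'|=|M|$. The space $M'=EM+\xi EM$ lies in $E(MS)$ and is stable under $\xi$, so it lies in $(MS)^\circ$. By Lemma \ref{extension} (1),
\begin{equation}\label{descent}
|M'S'|\leq|MS|-|M|<|S|\leq|N'|.
\end{equation}
It is therefore enough to show that $|M'S'|-|M'|\geq c(\phi)$. If $M'$ is not tight for $S'$, this holds because $|S'|>c(\phi)$. Suppose that it is tight. By \eqref{descent} and Lemma \ref{three}, we have $3|M'|\leq|M'S'|<|N'|$, so $|M'|\leq|N'|/4$. Hence $\log_2|M'|$ is an element of $\Delta(\phi)$ not exceeding $m$, and the inequality follows from \eqref{tight}.
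\end{proof}

\section{Main Results}

We can now state Scully's theorem in full.

\begin{theorem}[{\cite[Thm. 4.1]{S}}]\label{main}
Let $p$ and $q$ be anisotropic quasilinear quadratic forms of dimension $\geq2$ over $F$ such that $q_{F(p)}$ is isotropic and $k:=\dim q-2\iso(q_{F(p)})$ is less than $\Izh p$. Define $n$ by $2^n<\Izh p\leq2^{n+1}$, and for $r\geq0$ let $y_r2^r$ be the largest multiple of $2^r$ less than $\Izh p$. Then one of the following holds:
\begin{enumerate}
\item $\dim q$ lies within $k$ of a positive multiple of $2^{\lndeg(p)}$.
\item $p$ is not a quasi-Pfister neighbour, and there are $r,r'\in\Delta(p)$ and a positive integer $x\geq r'-r+1$ with these properties:
\begin{itemize}
\item[(a)] $k\geq y_r2^r$, and $\dim q=a2^{\lndeg(p)}\pm\epsilon$ for integers $a\geq0$ and $\epsilon>0$ with
\[ (x+y_r)2^{r+1}-k\leq\epsilon\leq x2^{r+1}+k; \]
\item[(b)] $r\leq n-1$, $r\leq r'\leq n$ and $x\leq\min\{2^{n-1-r},\,(y_{r'}+1)2^{r'-r}-y_r\}$;
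\item[(c)] $x2^r\leq2^n-y_r2^{r-1}$ if $\lndeg(p)=n+2$, and otherwise
\[ x2^r\leq y_r2^r-c(p_1)\leq y_r2^r-(2^{n-1}+2^{n-2}). \]
\end{itemize}
\end{enumerate}
\end{theorem}

The statement in the introduction follows by the same arithmetic as in \cite{S}.

\begin{proof}[Proof of Theorem \ref{intro}]
Recall that $\lndeg(p)\geq s+1$, strictly so unless $p$ is a quasi-Pfister neighbour. We may thus assume that we are in case (2) of Theorem \ref{main}. Then $\dim q=a2^{s+2}\pm\epsilon$ for some $a\geq0$, with $\epsilon$ as in (a). Note that $\epsilon$ lies within $k$ of every point of $J:=[x2^{r+1},(x+y_r)2^{r+1}]$. Note also that any integer within $k$ of $\dim q$ is positive, since $\dim q>k$.

We have $2^s\leq\Izh p<2^{s+1}$ by Corollary \ref{izh}. Hence $x2^{r+1}\leq2^n\leq2^s$ and $(x+y_r)2^{r+1}\geq2\Izh p\geq2^{s+1}$. Thus $2^{s+1}\in J$, which proves (1).

If $\Izh p=2^s$, then $n=s-1$ and $y_r2^r=2^s-2^r$, and (a) and (b) give (ii). Otherwise $n=s$. If $2^{s+2}\in J$, we get (i). If not, then $x<2^{s+1-r}-y_r$, and the plus sign gives (iii). For the minus sign, we get (iii) on replacing $(a,x,\epsilon)$ by $(a-1,\ 2^{s+1-r}-y_r-x,\ 2^{s+2}-\epsilon)$.
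\end{proof}

\subsection{Trios}
A \emph{trio} in a subfield $N$ is a triple $(S,B,C)$ of non-zero spaces contained in $N$ with $SBC\neq N$. It remains a trio if we permute its members or multiply one of them by an element of $N^\times$.

\begin{lemma}\label{transform}
Let $(S,B,C)$ be a trio in $N$ with $1\in B$ and $|B|\leq|C|$. Then every non-zero $x\in B$ lies in a subfield $H\subseteq N$ such that
\[ HS\neq N\qquad\text{and}\qquad|HS|-|H|\leq|N|-|B|-|C|. \]
\end{lemma}
\begin{proof}
Consider the pairs
\[ (B\cap xB,\ C+xC)\qquad\text{and}\qquad(B+xB,\ C\cap xC). \]
Since $x^2\in F^2$, all four spaces are stable under $x$, and the product of each pair lies in $BC$. The four dimensions add up to $2|B|+2|C|$. If the first pair has total dimension at least $|B|+|C|$, we select it; its members are non-zero because $x\in B\cap xB$. If not, we select the second pair. Its total dimension then exceeds $|B|+|C|\geq|B+xB|$, so its members are non-zero too. In either case we get a new trio $(S,B_1,C_1)$ with $|B_1|+|C_1|\geq|B|+|C|$. The spaces $B_1$ and $C_1$ are stable under $x$, and under any subfield that stabilizes both $B$ and $C$.

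Now iterate, starting with $H=F^2(x)$. Given a trio $(S,B_1,C_1)$ in which $B_1$ and $C_1$ are $H$-spaces, reorder and rescale these two so that $1\in B_1$ and $|B_1|\leq|C_1|$. If $B_1\neq H$, repeat the construction with some $y\in B_1\setminus H$, and replace $H$ by $H(y)$. As $H$ grows inside $N$, the process stops. We arrive at a trio $(S,H,W)$ with $x\in H$ and $|H|+|W|\geq|B|+|C|$. Then $HS\neq N$, and $|HS|+|W|\leq|N|$ by \eqref{dual}. The lemma follows.
\end{proof}

\begin{corollary}\label{growth}
Let $S$ be a space containing $1$, and let $T\subseteq N:=N(S)$ be a non-zero space with $ST\neq N$. Then $|ST|-|T|\geq\frac23|S|$.
\end{corollary}
\begin{proof}
The triple $(S,T,(ST)^\perp)$ is a trio in $N$. After reordering and rescaling its last two members, Lemma \ref{transform} gives a subfield $H\subseteq N$ with $HS\neq N$ and $|HS|-|H|\leq|ST|-|T|$. By Lemma \ref{three}, $|HS|-|H|\geq\frac23|HS|\geq\frac23|S|$.
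\end{proof}

The next lemma is the heart of the proof. The choice of a largest subfield is in the spirit of Hamidoune's hyper-atoms \cite{Ham}, and the estimate used to enlarge it is a variant of one in \cite[\S3.2]{S}.

\begin{lemma}\label{small}
Let $S$ be a space containing $1$, and let $(S,B,C)$ be a trio in $N:=N(S)$ with $|B|\leq|C|$ and $|S|+|B|+|C|>|N|$. Then $|N(B)|<|S|$. If $|S|\leq|N|/2$, then $|N(B)|<|S|/2$.
\end{lemma}
\begin{proof}
Rescale so that $1\in B$, and suppose first that $|S|\leq|N|/2$. Let $\mathcal H$ be the set of subfields $H\subseteq N$ which are tight for $S$ and satisfy $HS\neq N$. By Lemma \ref{transform}, each element of $B$ lies in a member of $\mathcal H$. Choose $M\in\mathcal H$ of largest dimension. Lemma \ref{three} gives $3|M|\leq|MS|<|S|+|M|$, so $2|M|<|S|$. It therefore suffices to show that $B\subseteq M$.

Suppose that $x\in B\setminus M$, and choose $H\in\mathcal H$ containing $x$. Write $MS=S\oplus U$, so that $|U|<|M|$. Then $M(x)S=MS+xMS\subseteq HS+U+xU$. Since $|HS|<|S|+|H|\leq|S|+|M|$, we get
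\[ |M(x)S|<|S|+|M|+2|U|<|MS|+2|M|. \]
Both $|M(x)S|$ and $|MS|$ are multiples of $|M|$, so in fact
\[ |M(x)S|\leq|MS|+|M|<|S|+2|M|<2|S|\leq|N|. \]
Thus $M(x)\in\mathcal H$, contradicting the choice of $M$.

Now suppose that $|S|>|N|/2$. By \eqref{dual}, $|B|<|N|/2$. If $N(B)=N$, we can apply the case just proved with $B$ in the role of $S$. It shows that the smaller of $S$ and $C$ has dimension less than $|B|/2$, whereas both have dimension at least $|B|$. Hence $|N(B)|\leq|N|/2<|S|$.
\end{proof}

\subsection{A Theorem on Products and the Proof of Theorem \ref{main}}
The following result replaces the theorem on tensor products in \cite[\S4.3]{S}.

\begin{theorem}\label{product}
Let $S$ and $T$ be non-zero spaces with $1\in S$, and put $N:=N(S)$. Assume that $|ST|<|S|+|T|$ and $ST\neq NT$. Then there is a space $A$ with $1\in A\subseteq N$ such that, writing $H:=G(A)$ and $M:=N(A)$:
\begin{enumerate}
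\item for some integer $v\geq0$, the interval $[|T|,|ST|]$ contains one of the two intervals $v|N|\pm[|A|,|SA|]$;
\item $|A|+|SA|\leq|N|$;
\item $|M|<|S|$, and $|M|<|S|/2$ if $|S|\leq|N|/2$;
\item $H=G(SA)\subseteq G(ST)$;
\item $H$ and $M$ are tight for $S$, and $|SA|-|A|=|HS|-|H|$.
\end{enumerate}
\end{theorem}

We first show how this gives the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Scale $p$ so that it represents $1$, and apply \S\ref{scalar} with $\phi=p$. Put $i:=\iso(q_{F(p)})\geq1$, so that $\dim q=2i+k$. We work in $F(p)$ with
\[ S:=D(p)'=D(p_1),\qquad T:=D(q)^\circ,\qquad N:=N(S). \]
Then $|S|=\Izh p$. Lemma \ref{extension} gives $2|N|=2^{\lndeg(p)}$, $|T|=i$ and $|ST|\leq|D(q)'|=i+k$. Thus
\begin{equation}\label{interval}
[|T|,|ST|]\subseteq[i,i+k],
\end{equation}
and in particular $|ST|<|S|+|T|$. Observe that $u\in[i,i+k]$ if and only if $\dim q$ lies within $k$ of $2u$.

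If $ST=NT$, then $|ST|$ is a positive multiple of $|N|$, and \eqref{interval} puts us in case (1). This covers the case where $p$ is a quasi-Pfister neighbour: there $\dim p>|N|$, so $S=N$ by Corollary \ref{izh}.

Assume now that $ST\neq NT$. Take $A$, $H$, $M$ and $v$ from Theorem \ref{product}, and define $r$, $r'$ and $x$ by
\[ |H|=2^r,\qquad|M|=2^{r'},\qquad|A|=x2^r. \]
We have $H\subseteq A\subseteq M$ and $|M|<|S|\leq2^{n+1}$, so $r\leq r'\leq n$. Since $|N|\geq|S|>2^n$, we also have $\lndeg(p)\geq n+2$. As $H$ and $M$ are tight for $S$, it follows that $r,r'\in\Delta(p)$. Moreover, by \eqref{tight} and part (5) of Theorem \ref{product},
\[ |SA|=(x+y_r)2^r,\qquad|MS|=(y_{r'}+1)2^{r'}. \]
The inclusion $SA\subseteq MS$ now gives $x\leq(y_{r'}+1)2^{r'-r}-y_r$. An $H$-basis of $A$ containing $1$ has $x-1$ other elements, and these generate $M$ over $H$. Hence $r'-r\leq x-1$.

By part (1) of Theorem \ref{product} and \eqref{interval}, the interval $[i,i+k]$ contains $v|N|\pm[x2^r,(x+y_r)2^r]$ for one choice of sign. Comparing lengths gives $k\geq y_r2^r$. With the same sign, write $\dim q=v2^{\lndeg(p)}\pm\epsilon$. By the observation after \eqref{interval}, $\epsilon$ lies within $k$ of both $x2^{r+1}$ and $(x+y_r)2^{r+1}$. It is positive because $(x+y_r)2^r\geq|S|>k$. This proves (a).

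It remains to prove (c) and the inequality $x2^r\leq2^{n-1}$, which completes (b). If $\lndeg(p)=n+2$, then $|N|=2^{n+1}$, and $|A|+|SA|\leq|N|$ reads
\[ x2^r\leq2^n-y_r2^{r-1}. \]
The right side is at most $2^{n-1}$, since $r\leq n$ implies $y_r2^r\geq2^n$.

If $\lndeg(p)\geq n+3$, then $|S|\leq|N|/2$, so $|M|<|S|/2\leq2^n$. Hence $x2^r\leq|M|\leq2^{n-1}$, and in particular $n\geq1$. Lemma \ref{cbound} now applies to $\phi=p_1$. It gives $c(p_1)\geq2^{n-1}+2^{n-2}$ and
\[ x2^r\leq|M|\leq|MS|-|M|-c(p_1)=y_{r'}2^{r'}-c(p_1)\leq y_r2^r-c(p_1).\qedhere \]
\end{proof}

To prove Theorem \ref{product}, we need one more lemma, which moves the problem inside the norm field.

\begin{lemma}\label{hyperplane}
Let $S$ and $T$ be non-zero spaces with $1\in S$ and $|ST|<|S|+|T|$, and put $N:=N(S)$. Then:
\begin{enumerate}
\item $N$ is tight for $T$;
\item if $ST\neq NT$, then $ST$ contains an $N$-linear hyperplane of $NT$.
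\end{enumerate}
\end{lemma}
\begin{proof}
Put $W:=ST$. Let $0=V_0\subset\dots\subset V_m=NT$ be a complete flag of $N$-spaces, and identify each $V_j/V_{j-1}$ with $N$. Write $T_j$ and $W_j$ for the images of $T\cap V_j$ and $W\cap V_j$ in this quotient. Then
\[ T_j\subseteq ST_j\subseteq W_j\qquad\text{and}\qquad\sum_j\big(|W_j|-|T_j|\big)=|W|-|T|<|S|. \]
Suppose that every $T_j$ is non-zero. By Corollary \ref{growth}, each $j$ with $W_j\neq N$ contributes at least $\frac23|S|$ to the sum. So there is \emph{at most one} such $j$, and it satisfies $|W_j|\geq|ST_j|\geq|S|$.

(1) Take the flag defined by an $N$-basis of $NT$ chosen from $T$. Every $T_j$ is then non-zero, so $|NT|-|W|\leq|N|-|S|$. Adding $|W|-|T|<|S|$ gives $|NT|-|T|<|N|$.

(2) By (1), the $T_j$ are non-zero for \emph{every} flag. Choose a non-zero $F^2$-linear form $\mu$ on $NT$ which vanishes on $W$. The map $NT\to\operatorname{Hom}_{F^2}(N,F^2)$ sending $z$ to $a\mapsto\mu(az)$ is non-zero and $N$-linear, and its target has dimension $1$ over $N$. Its kernel is thus an $N$-linear hyperplane, which we take as $V_{m-1}$. Since $\mu$ vanishes on $W+V_{m-1}$, we have $W_m\neq N$. Hence $W_j=N$ for all $j<m$, which means that $V_{m-1}\subseteq W$.
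\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We construct $A$ satisfying (1)--(4), deduce Kneser's inequality from this construction, and then obtain (5).

\smallskip
\noindent\emph{Step 1: Construction of $A$.} By Lemma \ref{hyperplane}, there is an $N$-linear surjection $\pi\colon NT\to N$ whose kernel lies in $ST$. Write $|\ker\pi|=w|N|$ and $T_0:=\pi(T)$. Then $T_0\neq0$ and $ST=\pi^{-1}(ST_0)$, so $ST_0\neq N$. Taking orthogonal complements in $N$, put
\[ C:=(ST_0)^\perp,\qquad B:=(SC)^\perp. \]
Then $C\neq0$ and $T_0\subseteq B$. Also $SB\subseteq C^\perp=ST_0\subseteq SB$. We thus have the symmetric relations
\begin{equation}\label{symmetric}
SB=C^\perp,\qquad SC=B^\perp,
\end{equation}
and $(S,B,C)$ is a trio in $N$. Let $A$ be one of $B$ and $C$ having the smaller dimension, multiplied by an element of $N^\times$ so that $1\in A$.

Since $|T|\leq w|N|+|B|$ and $|ST|=w|N|+|SB|$, the interval $[|T|,|ST|]$ contains
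\[ w|N|+[|B|,|SB|]=(w+1)|N|-[|C|,|SC|]. \]
This proves (1). By \eqref{symmetric}, $|SA|=|N|-\max\{|B|,|C|\}$, which gives (2). Next, $|N|-|B|-|C|=|SB|-|B|\leq|ST|-|T|<|S|$, so (3) follows from Lemma \ref{small}. Finally, \eqref{symmetric} gives
\[ G(B)\subseteq G(SB)=G(C)\subseteq G(SC)=G(B). \]
These subfields of $N$ therefore coincide. They stabilize $ST=\pi^{-1}(SB)$, and (4) follows.

\smallskip
\noindent\emph{Step 2: Kneser's inequality.} We claim that all non-zero spaces $X$ and $Y$ satisfy
\begin{equation}\label{kneser}
|XY|-|Y|\geq|X|-|G(XY)|.
\end{equation}
We use induction on $|X|$, and may assume that $1\in X$ and $|XY|<|X|+|Y|$. If $XY=N(X)Y$, then $X\subseteq G(XY)$ and the claim is clear. Otherwise, Step 1 applied to $(X,Y)$ gives a space $Z$, with $|Z|<|X|$ by (3). Using in turn (1), the induction hypothesis for the pair $(Z,X)$, and (4), we get
\[ |XY|-|Y|\geq|XZ|-|Z|\geq|X|-|G(XZ)|\geq|X|-|G(XY)|. \]

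\smallskip
\noindent\emph{Step 3: Proof of (5).} By (1), we have $|SA|-|A|<|S|$. Lemma \ref{hyperplane} (1), applied to the pair $(A,S)$, therefore shows that $M$ is tight for $S$. Applying \eqref{kneser} to the pair $(HS,A)$, whose product is $SA$, and using (4), we obtain
\[ |HS|-|H|\leq|SA|-|A|<|S|. \]
Thus $H$ is tight for $S$. Since $|SA|-|A|$ is a multiple of $|H|$, the first inequality is an equality by \eqref{tight}.
\end{proof}

\begin{remark}
When $\lndeg(p)\geq n+3$, the proof of Theorem \ref{main} gives slightly more than was stated. In case (2), one can take $r'\leq n-1$, and the bound in (c) refines to $x2^r\leq2^{r'}\leq y_{r'}2^{r'}-c(p_1)$.
\end{remark}

\end{document}
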